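\documentclass[onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Linear Degrees of Freedom of MIMO Broadcast Channels with Reconfigurable Antennas:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sum linear degrees of freedom (LDoF) of the $K$-user multiple-input and multiple-output (MIMO) broadcast channel with reconfigurable receive antennas and no channel state information at the transmitter is determined by a short, self-contained argument, for every antenna configuration.
The converse follows from one rank inequality, proved by the pigeonhole principle, and achievability follows from polynomial interpolation.
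The formula stated by Yang, Jeon, and Kim in 2014 is shown to need a correction, namely a maximization over the set of served users, and the configurations in which it holds as stated are identified exactly.
Their LDoF region and a corrected form of their interference channel result are obtained from the same argument.
\end{abstract}

\section{Introduction}

The \emph{degrees of freedom} (DoF) of a wireless network describe how fast its capacity grows at high signal-to-noise ratio.
\emph{Interference alignment} (IA) gives large DoF gains when the transmitters know the channel \cite{Cadambe:08}.
With no channel state information at the transmitter (CSIT) and isotropic fading, in contrast, the multiple-input and multiple-output (MIMO) broadcast channel (BC) has no more DoF than time sharing provides \cite{Huang:12,Vaze:12}.

Part of the loss is recovered by \emph{blind IA} \cite{Jafar:12} if the receivers have \emph{reconfigurable antennas}, which switch among preset modes.
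Gou, Wang, and Jafar \cite{Gou:11} achieved $\frac{MK}{M+K-1}$ DoF with $M$ transmit antennas and $K$ users, each having one RF-chain and $M$ modes.
Their scheme was extended to several RF-chains in \cite{Wang:10}, and to interference channels (ICs) with unequal numbers of modes in \cite{Lu:13}.

Yang, Jeon, and Kim \cite{Yang:14} studied arbitrary numbers of antennas, modes, and RF-chains, and stated a formula for the sum \emph{linear DoF} (LDoF).\footnote{All comments on \cite{Yang:14} concern the arXiv version of September 2014.}
We know of no other proof for this general setting.
Their converse uses a mode switching lemma, a statistical equivalence lemma, a chain of submodularity inequalities, and a linear program treated by determinants.
Their scheme is assembled in four steps, with separate constructions according to whether the number of RF-chains divides the number of usable modes, and relies on two lemmas about index maps.

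In this paper, we determine the sum LDoF in the same generality with much less machinery.
The formula of \cite[Theorem 1]{Yang:14} cannot be proved verbatim, because it is too small for some configurations (Example \ref{ex:counter}).
We prove the correct formula for all configurations, and deduce the formula of \cite{Yang:14} in every configuration in which it is true.
There are three simplifications:
1) a pigeonhole argument replaces submodularity and statistical equivalence, so that the converse needs a single lemma;
2) the linear program is solved by one displayed inequality;
3) the transmitter sends values of polynomials along the lines of a grid, so that interference cancellation and decoding are both interpolation, with no divisibility cases or index maps.

Several ingredients come from earlier work, although no earlier result is assumed in the proofs.
The outer bound \eqref{eq:outer}, the plan of enhancing the receivers and removing them one at a time, and the low-rank substitution in the proof of Lemma \ref{lem:rank} are from \cite{Yang:14}.
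That lemma is related to the rank ratio and least alignment lemmas of \cite{Lashgari:14,Lashgari:wiretap}, and its pigeonhole step is a rank counterpart of Han's inequality \cite{Han:78}.
Our grid generalizes the supersymbol of \cite{Gou:11}.
Cyclic mode switching was combined with Vandermonde matrices by Ke and Wang \cite{Ke:10} for two-user ICs with a reconfigurable transmitter.
Lu and Jafar \cite{Lu:24} used maximum distance separable codes across messages for blind IA with one RF-chain per user.

Section \ref{sec:model} describes the channel and Section \ref{sec:main} states the results.
Sections \ref{sec:converse} and \ref{sec:ach} give the upper and lower bounds, and Section \ref{sec:conclusion} concludes.
The appendices prove the rank lemma and work through an example.

\section{System Model}\label{sec:model}

\subsection{Notation}
We write $[a]=\{1,\ldots,a\}$.
The $a\times a$ identity matrix is $\mathbf{I}_a$, the Kronecker product is $\otimes$, and $\diag(\cdot)$ forms a block-diagonal matrix.
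An $L\times N$ \emph{selection matrix} consists of $L$ distinct rows of $\mathbf{I}_N$.
For a channel matrix $\mathbf{H}$ and selection matrices $\boldsymbol{\Gamma}(1),\ldots,\boldsymbol{\Gamma}(n)$, put
$\mathbf{H}^n=\mathbf{I}_n\otimes\mathbf{H}$ and $\boldsymbol{\Gamma}^n=\diag(\boldsymbol{\Gamma}(1),\ldots,\boldsymbol{\Gamma}(n))$.

\subsection{$K$-user MIMO BC with Reconfigurable Antennas}
The model is that of \cite{Yang:14}.
A transmitter with $M$ antennas serves the users in $\mathcal{K}=[K]$.
User $k$ has $N_k$ preset modes and $L_k$ RF-chains, $1\le L_k\le N_k$, and observes at time $t$
\begin{align}
\mathbf{y}_k(t)=\boldsymbol{\Gamma}_k(t)\mathbf{H}_k\mathbf{x}(t)+\mathbf{z}_k(t).\notag
\end{align}
Here $\mathbf{x}(t)\in\mathbb{C}^M$ is the input, $\mathbf{H}_k\in\mathbb{C}^{N_k\times M}$ is the time-invariant channel, $\boldsymbol{\Gamma}_k(t)$ is an $L_k\times N_k$ selection matrix, and $\mathbf{z}_k(t)$ is Gaussian noise.
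The channels are known to the users only, and the selection matrices are fixed in advance.
Noise and transmit power play no role in the LDoF and are omitted from now on.

The channel coefficients are independent and identically distributed (i.i.d.) with a continuous distribution, so a nonzero polynomial in them is almost surely nonzero.
Applied to minors, this gives the following standard fact: \emph{a matrix whose entries are polynomials in the channel coefficients almost surely has the largest rank that it attains for any values of those coefficients.}

\section{Linear Degrees of Freedom and Main Results}\label{sec:main}

\subsection{Linear Degrees of Freedom}
A linear scheme of block length $n$ consists of selection matrices and beamforming matrices $\mathbf{V}_k\in\mathbb{C}^{nM\times m_k}$, none of which depends on the channels.
The stacked input is $\sum_k\mathbf{V}_k\mathbf{s}_k$, where $\mathbf{s}_k\in\mathbb{C}^{m_k}$ holds the symbols of user $k$.
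We say that a matrix $\mathbf{A}$ with $nM$ columns \emph{decodes user $k$} if
\begin{align}\label{eq:decode}
\mathbf{A}\sum_{j\in\mathcal{K}}\mathbf{V}_j\mathbf{s}_j=\mathbf{0}\quad\Longrightarrow\quad\mathbf{s}_k=\mathbf{0}.
\end{align}

\begin{definition}\label{def:LDoF}
A scheme is \emph{valid} if $\boldsymbol{\Gamma}_k^n\mathbf{H}_k^n$ almost surely decodes user $k$, for every $k$.
A tuple $(d_1,\ldots,d_K)$ is \emph{achievable} if there are valid schemes with $m_k/n\to d_k$ for every $k$ as $n\to\infty$.
The LDoF region $\mathcal{D}$ is the closure of the set of these tuples, and the sum LDoF $d_\Sigma$ is the maximum of $\sum_k d_k$ on $\mathcal{D}$.
\end{definition}

Condition \eqref{eq:decode} says that the $m_k$ columns of $\mathbf{A}\mathbf{V}_k$ are linearly independent after the interference is projected out.
Hence Definition \ref{def:LDoF} agrees with \cite[Definition 1]{Yang:14}.
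Valid schemes can be concatenated, so a single valid scheme achieves $(m_1/n,\ldots,m_K/n)$, and time sharing is allowed.

\subsection{Main Results}
Let $L_{\max}=\max_k L_k$, $T_k=\min(M,N_k)$, and $\Lambda=\{k\in\mathcal{K}:T_k>L_{\max}\}$.
For $k\in\Lambda$ and $\mathcal{S}\subseteq\Lambda$, define
\begin{align}
\rho_k=\frac{L_k}{T_k-L_k},\qquad
\eta(\mathcal{S})=\frac{\sum_{k\in\mathcal{S}}\rho_kT_k}{1+\sum_{k\in\mathcal{S}}\rho_k},\qquad
\eta^*=\max_{\mathcal{S}\subseteq\Lambda}\eta(\mathcal{S}).\notag
\end{align}
In particular, $\eta(\emptyset)=0$. Clearing the denominator shows that, for real $x$,
\begin{align}\label{eq:test}
\eta(\mathcal{S})\le x\quad\Longleftrightarrow\quad\sum_{k\in\mathcal{S}}\rho_k(T_k-x)\le x.
\end{align}

\begin{theorem}\label{thm:sum}
For every antenna configuration, the BC of Section \ref{sec:model} has
\begin{align}
d_\Sigma=\min(M,\max(L_{\max},\eta^*)).\notag
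\end{align}
\end{theorem}
\begin{IEEEproof}
The upper bound is proved in Section \ref{sub:conv1} and the lower bound in Section \ref{sub:ach1}.
\end{IEEEproof}

The formula of \cite[Theorem 1]{Yang:14} has $\eta=\eta(\Lambda)$ in place of $\eta^*$. Its exact range of validity is as follows.

\begin{corollary}\label{cor:range}
If $T_k\ge\eta$ for all $k\in\Lambda$, then $d_\Sigma=\min(M,\max(L_{\max},\eta))$.
Otherwise $d_\Sigma$ is strictly larger than this value.
\end{corollary}
\begin{IEEEproof}
By definition, $\sum_{k\in\Lambda}\rho_k(T_k-\eta)=\eta$.
If no term is negative, every subsum is at most $\eta$, and \eqref{eq:test} gives $\eta^*=\eta$.
If the $k$th term is negative, deleting it and using \eqref{eq:test} gives $\eta^*>\eta>T_k>L_{\max}$.
Also $\eta^*\le M$, since $\eta^*$ is a weighted average of zero and some of the $T_j$. Hence $d_\Sigma=\eta^*>\max(L_{\max},\eta)$.
\end{IEEEproof}

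The first alternative holds, for instance, whenever $T_k$ is the same for all $k\in\Lambda$. The second one also occurs.

\begin{example}\label{ex:counter}
Let $K=4$, $M=5$, $(N_1,N_2,N_3,N_4)=(5,5,5,2)$, and $L_k=1$ for all $k$.
Then $\Lambda=\mathcal{K}$, and the formula of \cite{Yang:14} gives $\eta=23/11$.
But serving only the first three users achieves $15/7>23/11$, already by the scheme of \cite{Gou:11}.
Theorem \ref{thm:sum} gives $d_\Sigma=15/7$.
\end{example}

\begin{remark}
The discrepancy arises in the last step of the proof of \cite[Lemma 4]{Yang:14}.
The constraints of a linear program are added there with weights that are taken to be nonnegative.
The weight of the $k$th constraint equals $\rho_k(T_k-\eta)$, which is negative when $T_k<\eta$.
\end{remark}

The region in \cite[Theorem 2]{Yang:14} needs no correction, and our argument recovers it.

\begin{theorem}\label{thm:region}
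If $\Lambda=\mathcal{K}$, then $\mathcal{D}$ is the set of nonnegative tuples such that
\begin{align}\label{eq:region}
\frac{d_k}{L_k}+\sum_{i\ne k}\frac{d_i}{T_i}\le1\quad\text{for all }k\in\mathcal{K}.
\end{align}
\end{theorem}
\begin{IEEEproof}
See Sections \ref{sub:conv2} and \ref{sub:ach2}.
\end{IEEEproof}

Finally, consider the $K$-user IC with the same receivers and channel assumptions, in which $\mathbf{s}_k$ is sent by a separate transmitter with $M_k$ antennas.
The following is the corrected form of \cite[Corollary 1]{Yang:14}.

\begin{corollary}\label{cor:ic}
If $M_k\ge N_k$ for all $k$, the sum LDoF of the IC is $\max(L_{\max},\eta^*)$, evaluated with $T_k=N_k$.
\end{corollary}
\begin{IEEEproof}
Every scheme for the IC is a scheme for the BC with $M=\sum_kM_k$, so Theorem \ref{thm:sum} gives the upper bound.
The lower bound is proved in Section \ref{sub:ach3}.
\end{IEEEproof}

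\section{Converse}\label{sec:converse}

\subsection{Converse of Theorem \ref{thm:sum}}\label{sub:conv1}
We need one lemma. It says that a receiver, however it switches, sees at least as many dimensions per RF-chain as any non-switching receiver with at least as many RF-chains.

\begin{lemma}\label{lem:rank}
Fix a matrix $\mathbf{V}$ with $nM$ rows and $L\times N$ selection matrices $\boldsymbol{\Gamma}(1),\ldots,\boldsymbol{\Gamma}(n)$.
Let $\mathbf{H}\in\mathbb{C}^{N\times M}$ have i.i.d. entries with a continuous distribution.
Then, almost surely, for all $D\ge L$ and all $\mathbf{G}\in\mathbb{C}^{D\times M}$,
\begin{align}
\frac1L\rank(\boldsymbol{\Gamma}^n\mathbf{H}^n\mathbf{V})\ge\frac1D\rank(\mathbf{G}^n\mathbf{V}).\notag
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:lemma}.
\end{IEEEproof}

Consider a valid scheme. By \eqref{eq:decode}, the columns of $[\mathbf{V}_1\cdots\mathbf{V}_K]$ are linearly independent. Thus $\sum_k m_k\le nM$, and $d_\Sigma\le M$.

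Put $\Delta_i=\max(T_i,L_{\max})$.
Form $\mathbf{G}_i\in\mathbb{C}^{\Delta_i\times M}$ from the first $T_i$ rows of $\mathbf{H}_i$ and $\Delta_i-T_i$ new independent rows with the same distribution.
Those first $T_i$ rows either are all of $\mathbf{H}_i$ or form an almost surely invertible $M\times M$ matrix.
Hence, almost surely, $\ker\mathbf{G}_i\subseteq\ker\mathbf{H}_i$, and so $\mathbf{G}_i^n$ decodes user $i$.

Choose any user, and relabel so that it is user $1$ and $\Delta_2\le\cdots\le\Delta_K$. Set
\begin{align}
(\mathbf{A}_1,\ell_1)=(\boldsymbol{\Gamma}_1^n\mathbf{H}_1^n,L_1),\qquad
(\mathbf{A}_i,\ell_i)=(\mathbf{G}_i^n,\Delta_i)\quad\text{for }i\ge2,\notag
\end{align}
so that $\ell_1\le\cdots\le\ell_K$.
Let $r_i=\rank(\mathbf{A}_i[\mathbf{V}_i\cdots\mathbf{V}_K])/\ell_i$ and $r_{K+1}=0$. Almost surely,
\begin{align}\label{eq:step}
r_i=\frac{m_i}{\ell_i}+\frac{1}{\ell_i}\rank(\mathbf{A}_i[\mathbf{V}_{i+1}\cdots\mathbf{V}_K])\ge\frac{m_i}{\ell_i}+r_{i+1}.
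\end{align}
The equality holds because $\mathbf{A}_i$ decodes user $i$.
The inequality is trivial for $i=K$. For $i<K$ it is Lemma \ref{lem:rank} with $\mathbf{G}=\mathbf{G}_{i+1}$, where for $i\ge2$ we take $\mathbf{H}=\mathbf{G}_i$ and $\boldsymbol{\Gamma}(t)=\mathbf{I}_{\Delta_i}$.
Summing \eqref{eq:step} gives $\sum_i m_i/\ell_i\le r_1\le n$, since $\mathbf{A}_1$ has $n\ell_1$ rows.
In the original labels, every tuple in $\mathcal{D}$ therefore satisfies
\begin{align}\label{eq:outer}
\frac{d_k}{L_k}+\sum_{i\ne k}\frac{d_i}{\Delta_i}\le1\quad\text{for all }k\in\mathcal{K}.
\end{align}

Let $\sigma=\sum_{i\in\mathcal{K}}d_i/\Delta_i$. Then $\sigma\le1$ by \eqref{eq:outer}.
For $k\in\Lambda$ we have $\Delta_k=T_k$ and $1/L_k-1/T_k=1/(\rho_kT_k)$, so \eqref{eq:outer} reads
\begin{align}\label{eq:slack}
\frac{d_k}{T_k}\le\rho_k(1-\sigma).
\end{align}
Now let $\mu=\max(L_{\max},\eta^*)$ and $\mathcal{S}=\{k:\Delta_k>\mu\}\subseteq\Lambda$. Then
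\begin{align}
\sum_{k\in\mathcal{K}}d_k
=\mu\sigma+\sum_{k\in\mathcal{K}}(\Delta_k-\mu)\frac{d_k}{\Delta_k}
\le\mu\sigma+(1-\sigma)\sum_{k\in\mathcal{S}}\rho_k(T_k-\mu)
\le\mu.\notag
\end{align}
The first inequality drops the terms outside $\mathcal{S}$, which are nonpositive, and applies \eqref{eq:slack} to the others.
The second follows from \eqref{eq:test}, since $\eta(\mathcal{S})\le\mu$.
Hence $d_\Sigma\le\min(M,\mu)$, as required.

\subsection{Converse of Theorem \ref{thm:region}}\label{sub:conv2}
If $\Lambda=\mathcal{K}$, then $\Delta_i=T_i$ for all $i$, and \eqref{eq:outer} is \eqref{eq:region}.

\section{Achievability}\label{sec:ach}

\subsection{Achievability of Theorem \ref{thm:sum}}\label{sub:ach1}
Serving one user with $L_{\max}$ RF-chains achieves $\min(M,L_{\max})$.
It remains to achieve $\eta(\mathcal{S})$ for each nonempty $\mathcal{S}\subseteq\Lambda$, which we do by serving only the users in $\mathcal{S}$.
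A small instance is written out in Appendix \ref{app:example}.

\subsubsection{Transmit beamforming design}
For a tuple $\mathbf{t}\in\prod_{k\in\mathcal{S}}[T_k]$, call the coordinate $t_k$ \emph{low} if $t_k\le L_k$ and \emph{high} otherwise.
The time slots are the tuples with at most one low coordinate.
A \emph{$k$-line} is a set of $T_k$ slots obtained by fixing all other coordinates at high values and letting $t_k$ run through $[T_k]$.
A slot in which $t_k$ is low lies on one $k$-line and on no other line.

Each $k$-line carries its own polynomial $\mathbf{p}(z)$ of degree less than $L_k$ with coefficients in $\mathbb{C}^{T_k}$.
The $L_kT_k$ entries of these coefficients are symbols of user $k$.
In slot $\mathbf{t}$ of the line, the vector $\mathbf{p}(t_k)$ is sent from the first $T_k$ antennas.
Where lines meet, their signals are added.

\subsubsection{Mode switching patterns at receivers}
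In slot $\mathbf{t}$, user $k$ selects the modes
\begin{align}
t_k,\ t_k+1,\ \ldots,\ t_k+L_k-1,\notag
\end{align}
reduced modulo $T_k$ into $[T_k]$.

\subsubsection{Interference cancellation at receivers}
Consider user $k$ and a $j$-line with $j\ne k$, carrying $\mathbf{p}$.
The coordinate $t_k$ is constant on this line, so user $k$ does not switch along it.
The interference from the line is therefore $\mathbf{B}\mathbf{p}(t_j)$ for a fixed matrix $\mathbf{B}$.
In the $L_j$ slots of the line in which $t_j$ is low, nothing else is sent, so the user observes $\mathbf{B}\mathbf{p}(1),\ldots,\mathbf{B}\mathbf{p}(L_j)$.
Since $\mathbf{B}\mathbf{p}(z)$ has degree less than $L_j$, the user can interpolate it and subtract it along the whole line.
Doing so for every such line removes all interference.

\subsubsection{Achievable LDoF}
Now consider a $k$-line carrying $\mathbf{p}$, and let $\bar{\mathbf{H}}_k$ be the upper left $T_k\times T_k$ submatrix of $\mathbf{H}_k$.
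Along this line, user $k$ selects each mode in $[T_k]$ at exactly $L_k$ values of $t_k$.
It thus knows each entry of $\bar{\mathbf{H}}_k\mathbf{p}(z)$ at $L_k$ distinct points, and obtains $\bar{\mathbf{H}}_k\mathbf{p}(z)$ by interpolation.
Since $\bar{\mathbf{H}}_k$ is almost surely invertible, the user recovers $\mathbf{p}$. Hence the scheme is valid.

Let $U=\prod_{k\in\mathcal{S}}(T_k-L_k)$.
There are $U$ slots with no low coordinate and $\rho_jU$ slots in which $t_j$ is low, so $n=U(1+\sum_{j\in\mathcal{S}}\rho_j)$.
User $k$ has $U/(T_k-L_k)$ lines with $L_kT_k$ symbols each, so $m_k=\rho_kT_kU$. The scheme achieves
\begin{align}\label{eq:tuple}
d_k=\frac{\rho_kT_k}{1+\sum_{j\in\mathcal{S}}\rho_j}\quad\text{for }k\in\mathcal{S}.
\end{align}
These values add up to $\eta(\mathcal{S})$, and Theorem \ref{thm:sum} is proved.

\subsection{Achievability of Theorem \ref{thm:region}}\label{sub:ach2}
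Let a nonnegative tuple satisfy \eqref{eq:region}, and put $\sigma=\sum_kd_k/T_k$ and $u_k=d_k/(\rho_kT_k)$.
As in \eqref{eq:slack}, $0\le u_k\le1-\sigma$.
For $\theta\in[0,1-\sigma]$, run the scheme for $\mathcal{S}_\theta=\{k:u_k>\theta\}$ during a fraction $(1+\sum_{j\in\mathcal{S}_\theta}\rho_j)\,\mathrm{d}\theta$ of the time, staying silent if $\mathcal{S}_\theta$ is empty.
This is time sharing among finitely many schemes, and the fractions add up to $1-\sigma+\sum_j\rho_ju_j=1$.
By \eqref{eq:tuple}, user $k$ obtains $\int_0^{u_k}\rho_kT_k\,\mathrm{d}\theta=d_k$.

\subsection{Achievability of Corollary \ref{cor:ic}}\label{sub:ach3}
A single transmitter--receiver pair achieves $L_{\max}$.
To achieve $\eta(\mathcal{S})$, let transmitter $k$ send the signals of the $k$-lines from its first $T_k=N_k$ antennas.
The argument of Section \ref{sub:ach1} applies unchanged, with $\mathbf{B}$ taken from the cross channel and $\bar{\mathbf{H}}_k$ from the direct channel.

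\section{Concluding Remarks}\label{sec:conclusion}
We have determined the sum LDoF of the MIMO BC with reconfigurable antennas and no CSIT from one rank inequality and polynomial interpolation.
The result shows that a user with few modes may have to be left unserved even when it belongs to $\Lambda$.
As in \cite{Yang:14}, the converse concerns linear schemes with predetermined switching patterns, and nonlinear schemes are not addressed.

\appendices

\section{Proof of Lemma \ref{lem:rank}}\label{app:lemma}
By the fact recorded in Section \ref{sec:model}, the random matrix $\mathbf{H}$ almost surely maximizes $\rank(\boldsymbol{\Gamma}^n\mathbf{H}^n\mathbf{V})$ over $\mathbb{C}^{N\times M}$.
Given $\mathbf{G}$ with $\rank(\mathbf{G}^n\mathbf{V})=r$, it therefore suffices to find one value of $\mathbf{H}$ for which this rank is at least $rL/D$.

Each row of $\mathbf{G}^n\mathbf{V}$ is indexed by a time slot and a row of $\mathbf{G}$.
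Choose $r$ linearly independent rows of $\mathbf{G}^n\mathbf{V}$ and sort them into $D$ classes according to the row of $\mathbf{G}$.
The $L$ largest classes together contain at least $rL/D$ of them.
The corresponding $L$ rows of $\mathbf{G}$ thus form a matrix $\mathbf{F}$ with $\rank(\mathbf{F}^n\mathbf{V})\ge rL/D$.

Take $\mathbf{H}=\mathbf{P}\mathbf{F}$, where $\mathbf{P}=(a^{b-1})_{a\in[N],\,b\in[L]}$. Then
\begin{align}
\boldsymbol{\Gamma}^n\mathbf{H}^n\mathbf{V}=\diag(\boldsymbol{\Gamma}(1)\mathbf{P},\ldots,\boldsymbol{\Gamma}(n)\mathbf{P})\,\mathbf{F}^n\mathbf{V}.\notag
\end{align}
Each $\boldsymbol{\Gamma}(t)\mathbf{P}$ is a square Vandermonde matrix with distinct nodes, hence invertible.
The product therefore has the same rank as $\mathbf{F}^n\mathbf{V}$, which proves the lemma.

\section{Blind IA for a Two-User Example}\label{app:example}
Take $M=N_1=N_2=3$, $L_1=1$, $L_2=2$, and $\mathcal{S}=\{1,2\}$, which is the configuration of \cite[Appendix B]{Yang:14}.
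There is one $1$-line, carrying a constant $\mathbf{a}\in\mathbb{C}^3$.
There are two $2$-lines, carrying polynomials $\mathbf{p}$ and $\mathbf{q}$ of degree at most one with coefficients in $\mathbb{C}^3$. The scheme is
\begin{align}
\begin{array}{l|ccccccc}
\text{slot }(t_1,t_2)&(1,3)&(2,3)&(3,3)&(2,1)&(2,2)&(3,1)&(3,2)\\ \hline
\text{input}&\mathbf{a}&\mathbf{a}+\mathbf{p}(3)&\mathbf{a}+\mathbf{q}(3)&\mathbf{p}(1)&\mathbf{p}(2)&\mathbf{q}(1)&\mathbf{q}(2)\\
\text{mode of user 1}&1&2&3&2&2&3&3\\
\text{modes of user 2}&3,1&3,1&3,1&1,2&2,3&1,2&2,3
\end{array}\notag
\end{align}
User 1 cancels interference using $\mathbf{p}(3)=2\mathbf{p}(2)-\mathbf{p}(1)$ and the same identity for $\mathbf{q}$, and then sees $\mathbf{a}$ through all three modes.
User 2 subtracts its first observation from the next two.
It then sees $\mathbf{p}$ and $\mathbf{q}$ through mode 1 at $z=1,3$, through mode 2 at $z=1,2$, and through mode 3 at $z=2,3$, which determines both polynomials.
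Thus $15$ symbols are delivered in $7$ slots, where the scheme of \cite{Yang:14} delivers $30$ in $14$.

\end{document}
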